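\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\IR}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Hidden sets behind arbitrary convex sets]{A min-max theorem for sets hidden\\ behind arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $C$ hides a set $A$ disjoint from it if every segment joining two distinct points of $A$ meets $C$. For arbitrary convex sets $C\subset D$ in a real linear space, we prove that $C$ is an intersection of $n$ half-spaces of $D$ if and only if it hides no $n+1$ points of $D$. We also characterize the convex sets that hide no infinite subset of $D$. This extends a theorem of Banakh and Hetman on closed convex sets in complete linear metric spaces, and solves their problem on its relative version.
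\end{abstract}

\subjclass[2020]{Primary 52A05, 46A55; Secondary 52A07, 52A37, 06A07}
\keywords{Hidden set; polyhedric convex set; half-space; Dilworth's theorem}

\maketitle

\section{Introduction}

Throughout the paper $C\subset D$ are non-empty convex subsets of a real linear space $X$. A set $S\subset D$ is a {\em half-space of $D$} if both $S$ and $D\setminus S$ are convex. Following \cite{BH}, we call $C$ {\em polyhedric in $D$} if it is an intersection of finitely many half-spaces of $D$. A subset of a linear topological space is {\em polyhedral} in that space if it is defined by finitely many inequalities $f_i\le a_i$ with continuous linear functionals $f_i$.

The set $C$ {\em hides} a set $A\subset X$ if $A\cap C=\emptyset$ and $[a,b]\cap C\ne\emptyset$ for all distinct $a,b\in A$.

Banakh and Hetman \cite{BH} proved that a closed convex subset of a complete linear metric space hides no infinite set exactly when it is polyhedric in its affine hull, or equivalently, polyhedral in its closed linear hull. They showed that without completeness this fails for the standard simplex in $c_{00}$, and asked whether a relative version holds for pairs of closed convex sets $C\subset D$ \cite[Problem~4.1]{BH}. An approximative version in Banach spaces appears in \cite{BH2}. Finite hidden sets were used by Kaibel and Weltge \cite{KW} to bound from below the number of inequalities in integer programs.

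Our main result says that finite hidden sets determine the exact number of half-spaces needed. It assumes nothing about topology, closedness or dimension.

\begin{theorem}\label{main}
For any convex sets $C\subset D$ in a linear space and any integer $n\ge1$ the following conditions are equivalent:
\begin{enumerate}
\item $C$ is an intersection of at most $n$ half-spaces of $D$;
\item $D\setminus C$ is a union of at most $n$ convex sets;
\item $C$ hides no subset of $D$ with $n+1$ points.
\end{enumerate}
\end{theorem}

In the terminology of \cite{CKK}, the convexity number of $D\setminus C$ equals the clique number of its invisibility graph whenever the latter is finite. General sets behave differently. For closed planar sets the first number can be quadratic in the second \cite{MV}, and a non-closed planar set with clique number $5$ need not be a countable union of convex sets \cite{KPS}.

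The absence of infinite hidden sets can be characterized in the same generality. Call a point $p\notin Q$ an {\em apex} of a convex set $Q$ if $p+t(q-p)\in Q$ for all $q\in Q$ and $t>0$. For instance, the apexes of an open half-space form its boundary hyperplane. Call a family of convex sets {\em narrow} if each of its infinite subfamilies has a member consisting of apexes of the other members of that subfamily. Every finite family is narrow.

\begin{theorem}\label{narrow}
A convex set $C$ hides no infinite subset of a convex set $D\supset C$ if and only if $C$ is a maximal convex subset of $D\setminus\bigcup\Q$ for some narrow family $\Q$ of convex subsets of $X$.
\end{theorem}

We say that $C$ is {\em linearly closed in $D$} if $x\in C$ whenever $x\in D$, $c\in C$ and $[c,x]\setminus\{x\}\subset C$. Among such sets, the counterexample of Banakh and Hetman turns out to be universal. Let $c_{00}(\Gamma)$ be the space of finitely supported real functions on a set $\Gamma$, ordered pointwise.

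\begin{theorem}\label{c00}
Let $C$ be linearly closed in $D$. Then $C$ hides no infinite subset of $D$ if and only if there are a set $\Gamma$ and an affine map $T:\aff(C)\to c_{00}(\Gamma)$ such that
$$C=\{x\in D\cap\aff(C):T(x)\ge0\}.$$
\end{theorem}

The next theorem answers Problem~4.1 of \cite{BH} affirmatively, without requiring $D$ to be closed.

\begin{theorem}\label{rel}
Assume that the convex set $C$ is either finite-dimensional or closed in a complete linear metric space $X$. For every convex set $D\supset C$ in $X$ the following conditions are equivalent:
\begin{enumerate}
\item $C$ is polyhedric in $D$;
\item $C$ is polyhedric in $D\cap\aff(C)$;
\item $C$ hides no infinite subset of $D$.
\end{enumerate}
\end{theorem}

For $D=X$ the proofs also give continuous functionals.

\begin{corollary}\label{top}
A closed convex subset $C$ of an arbitrary linear topological space is polyhedral in its closed linear hull if and only if the cardinalities of the sets hidden by $C$ have a finite upper bound.
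\end{corollary}

Theorem~\ref{rel} and Corollary~\ref{top} together contain the theorem of \cite{BH}, which is not used in our proofs. Before turning to the proofs we give two examples. The first shows that closedness in Theorem~\ref{rel} cannot be weakened to complete metrizability of $C$.

\begin{example}
There is a convex $G_\delta$-set $C\subset l_2$ with non-empty interior which hides no infinite set and is not polyhedric in $l_2$.
\end{example}

\begin{proof}
Split the coordinates into consecutive blocks of lengths $1,2,3,\dots$. Let $C$ consist of $0$ and of all vectors whose first non-zero block has no negative coordinate. This set is convex and contains all vectors with positive first coordinate. Its complement is the union of the convex $F_\sigma$-sets $Q_{k,j}$, $1\le j\le k$, where $Q_{k,j}$ consists of the vectors whose first $k-1$ blocks vanish and whose $k$th block has negative $j$th coordinate. For $k<l$ every point of $Q_{l,i}$ is an apex of $Q_{k,j}$. So these sets form a narrow family, and $C$ hides no infinite set by Theorem~\ref{narrow}.

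On the other hand, $C$ hides the $k$ vectors supported in the $k$th block which have one coordinate $-1$ and the other $k-1$ coordinates $1$. As $k$ is arbitrary, $C$ is not polyhedric.
\end{proof}

The second example shows that in the relative version the half-spaces cannot always be given by continuous functionals.

\begin{example}
The sets $D=\{x\in l_2:x\ge0,\ \sum_kx_k\le2\}$ and $C=\frac12D$ are closed and convex, and $C$ is a half-space of $D$. But $C$ is not the intersection of $D$ with a polyhedral subset of $l_2$.
\end{example}

\begin{proof}
Only the last assertion needs a proof. Suppose that $C$ is defined in $D$ by finitely many inequalities $f_i\le a_i$ with continuous linear $f_i$. Since $0\in C$, all $a_i\ge0$. For the unit vectors $e_k$ we have $2e_k\in D\setminus C$, so for some $i$ the inequality $f_i(2e_k)>a_i$ holds for infinitely many $k$. Since $f_i(e_k)\to0$, we get $a_i=0$. Then $f_i(e_k)>a_i$ for these $k$, although $e_k\in C$.
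\end{proof}

\section{Preliminaries}

The aim of this section is to attach to the pair $(C,D)$ a family of cones, called cells, and to produce hidden sets from suitable families of cells. Theorem~\ref{main} will follow by applying Dilworth's theorem to a partial order on the cells. The first lemma comes from the proof of Lemma~3.2 in \cite{BH}.

\begin{lemma}\label{two}
A set hidden by $C$ has at most two points outside $\aff(C)$.
\end{lemma}

\begin{proof}
We may assume that $0\in C$. In $X/\aff(C)$ the images of any two such points are non-zero and are negative multiples of each other. Three vectors cannot be pairwise related in this way.
\end{proof}

\begin{lemma}\label{kak}
If $U_1,\dots,U_n\subset X$ are convex and $C$ is a maximal convex subset of $D\setminus\bigcup_iU_i$, then $C$ is an intersection of $n$ half-spaces of $D$.
\end{lemma}

\begin{proof}
By Kakutani's theorem \cite{Kak}, two disjoint convex sets in a real linear space are contained in complementary convex sets. Hence there are half-spaces $S_i\supset C$ of $D$ with $S_i\cap U_i=\emptyset$. By maximality, $C=\bigcap_iS_i$.
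\end{proof}

It is convenient to use homogeneous coordinates. By a {\em cone} we mean a set closed under addition and under multiplication by positive reals; it need not contain $0$. Identify $X$ with the hyperplane $X\times\{1\}$ of $X\times\IR$ and put
$$K=\{tc:t\ge0,\ c\in C\},\qquad M=\{td:t\ge0,\ d\in D\},\qquad P=M\setminus K.$$
Then $K\subset M$ are cones, and $P$ consists of the positive multiples of the points of $D\setminus C$. For $x,y\in P$ we write
\begin{itemize}
\item $x\perp y$ if $sx+ty\in K$ for some $s,t>0$;
\item $y\le x$ if $y=c+sx$ for some $c\in K$ and $s>0$.
\end{itemize}
Neither relation changes when $x$ or $y$ is multiplied by a positive number, and $\le$ is reflexive and transitive. For $x,y\in D\setminus C$ the two relations mean that $[x,y]\cap C\ne\emptyset$ and that $y\in\conv(C\cup\{x\})$, respectively. Since $x\perp x$ never holds, a family $(a_i)$ in $P$ with $a_i\perp a_j$ for $i\ne j$ yields a hidden subset of $D$ of the same cardinality. From the definitions we get
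\begin{equation}\label{mono}
x\perp y,\quad a\le x,\quad b\le y\quad\Longrightarrow\quad a\perp b;
\end{equation}
this is the homogeneous form of \cite[Lemma~4.1]{BH2}.

For $x\in P$ define $\ph_x:K\to[0,\infty]$ by
$$\ph_x(c)=\sup\{s\ge0:c+sx\in K\}.$$
Thus $c+sx\in K$ for $0\le s<\ph_x(c)$, and $c+sx\in P$ for $s>\ph_x(c)$. The function $\ph_x$ is positively homogeneous and superadditive, $\ph_x(0)=0$, and
\begin{equation}\label{shift}
\ph_x(c+sx)=\ph_x(c)-s\quad\mbox{whenever $s\ge0$ and $c,\,c+sx\in K$.}
\end{equation}
A point $x\in P$ is called {\em simple} if $\ph_x$ is additive.

\begin{lemma}\label{dense}
If $C$ hides no infinite subset of $D$, then for each $x\in P$ there is a simple point $a\le x$.
\end{lemma}

\begin{proof}
If $y\in P$ is not simple, there are $c,d\in K$ and reals $s>\ph_y(c)$, $t>\ph_y(d)$ with $s+t<\ph_y(c+d)$. The points $c+sy$ and $d+ty$ belong to $P$, are $\le y$, and have their sum in $K$. So if no point $a\le x$ is simple, then starting from $b_0=x$ we can choose $a_n,b_{n+1}\le b_n$ with $a_n\perp b_{n+1}$. For $m>n$ we have $a_m\le b_{n+1}$, and hence $a_n\perp a_m$ by (\ref{mono}). This gives an infinite hidden set.
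\end{proof}

Let $x$ be simple. The set $E_x=\{c\in K:\ph_x(c)<\infty\}$ is a cone containing $0$, and $\ph_x|E_x$ extends to a linear functional $f_x$ on $E_x-E_x$. Put
$$H_x=\ker f_x,\qquad R_x=\{c+sx:c\in E_x,\ s>\ph_x(c)\}.$$
Note that $x\in R_x\subset P$ and that $a\le x$ for all $a\in R_x$. We call $x$ {\em regular} if $\ph_x$ takes a value in $(0,\infty)$, and {\em singular} otherwise. Simple points $x,y$ are {\em equivalent} if $\ph_y=\lambda\ph_x$ for some $\lambda\in(0,\infty)$.

\begin{lemma}\label{simple}
Every simple point $x$ has the following properties:
\begin{enumerate}
\item $x\notin K+H_x$;
\item if $x$ is regular, then $x\in E_x-E_x$ and $f_x(x)=-1$;
\item each point of $R_x$ is simple and equivalent to $x$;
\item for any $a_1,\dots,a_n\in R_x$ there is $b\in R_x$ with $b\le a_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ph=\ph_x$.

1. Otherwise $d+x=c+k$ for some $k\in K$ and $c,d\in E_x$ with $\ph(c)=\ph(d)$. Then (\ref{shift}) gives $\ph(d)-1=\ph(c+k)\ge\ph(c)$, a contradiction.

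2. Choose $c\in E_x$ and $s$ with $0<s<\ph(c)$. By (\ref{shift}), $c+sx\in E_x$ and $f_x(c+sx)=f_x(c)-s$.

3. Let $a=c+sx$ with $\delta=s-\ph(c)>0$. For $e\in K$ and $r>0$ we have $e+ra=(e+rc)+rsx$ and $\ph(e+rc)=\ph(e)+r\ph(c)$. So $e+ra\in K$ if $r\delta<\ph(e)$, and $e+ra\notin K$ if $r\delta>\ph(e)$. Hence $\ph_a=\ph/\delta$.

4. After rescaling, $a_i=c_i+x$ with $\ph(c_i)<1$. Let $c=\sum_ic_i$. If $\ph(c)=0$, take $b=c+x$. Otherwise choose $0<\lambda<\min\{1,\ph(c)\}$ and $r$ such that
$$\ph(c)<r<\ph(c)+\lambda(1-\ph(c_i))\quad\mbox{for all $i$,}$$
and take $b=c+rx\in R_x$. Since $c-\lambda c_i\in K$ and $0<r-\lambda<\ph(c-\lambda c_i)$, we get $b-\lambda a_i=(c-\lambda c_i)+(r-\lambda)x\in K$.
\end{proof}

\begin{lemma}\label{pair}
Let $x,y$ be non-equivalent simple points.
\begin{enumerate}
\item If $x\notin H_y$ and $\ph_x$ is not identically zero on $E_y$, then $x\perp b$ for some $b\in R_y$.
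\item If $y\notin H_x$, $c\in E_x\setminus E_y$ and $s>\ph_x(c)$, then $(c+sx)\perp y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We begin with an observation. If $u,v$ are simple, $d\in E_v$, $s>0$, $d+su\in K$ and $\kappa>0$, then
\begin{equation}\label{comp}
\ph_v(d+su)=\ph_v(d)-\kappa s\quad\Longrightarrow\quad\ph_v\ge\kappa\ph_u.
\end{equation}
Indeed, suppose that $e,\,e+ru\in K$ with $r>0$. Applying $\ph_v$ to the identity $s(e+ru)+rd=se+r(d+su)$ gives $r\ph_v(d)\le s\ph_v(e)+r\ph_v(d+su)$, that is, $\ph_v(e)\ge\kappa r$.

Now choose $d\in E_y$ and $s$ with $0<s<\ph_x(d)$. If $\ph_y(d+sx)>\ph_y(d)$, take $t$ strictly between these values. Then $b=d+ty\in R_y$ and $sx+b\in K$, as required. The equality $\ph_y(d+sx)=\ph_y(d)$ is excluded by $x\notin H_y$. It remains to rule out the case $\ph_y(d+sx)<\ph_y(d)$.

In that case (\ref{comp}) gives $\ph_y\ge\kappa\ph_x$ for some $\kappa>0$. Hence $E_y\subset E_x$ and $0<\ph_y(d)<\infty$. By Lemma~\ref{simple}(2), $y\in E_y-E_y\subset E_x-E_x$, so we may put $\lambda=-f_x(y)$. For $e\in E_y$ and $0\le t<\ph_y(e)$ we have
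$$0\le\ph_x(e)-\lambda t=\ph_x(e+ty)\le\kappa^{-1}\big(\ph_y(e)-t\big).$$
Letting $t\to\ph_y(e)$ we obtain $\ph_x(e)=\lambda\ph_y(e)$, and this also holds if $\ph_y(e)=0$. Taking $e=d$ shows that $\lambda>0$ and that $\ph_x(d+ty)=\ph_x(d)-\lambda t$ for small $t>0$. By (\ref{comp}), $\ph_x\ge\lambda\ph_y$, so $\ph_x=\infty$ outside $E_y$. Thus $\ph_x=\lambda\ph_y$ on $K$, contrary to the non-equivalence of $x$ and $y$.
\smallskip

2. Since $\ph_y(c)=\infty$, we have $c+ty\in K$ for all $t\ge0$. Suppose that $\ph_x(c+ty)\le s$ for all $t>0$. Then $y\in E_x-E_x$, and the function $\ph_x(c+ty)=\ph_x(c)+tf_x(y)$ of $t>0$ is bounded. This forces $y\in H_x$, a contradiction. So $\ph_x(c+ty)>s$ for some $t>0$, and then $(c+sx)+ty\in K$.
\end{proof}

We now assign to each equivalence class $Z$ of simple points some non-empty sets $Q$, the {\em cells of $Z$}. Each cell comes with a linear subspace $H(Q)$, its {\em edge}. The sets $E=E_x$ and $H=H_x$ do not depend on $x\in Z$. Cells of different classes are regarded as different.

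If $Z$ consists of regular points, it has the single cell
$$Q=\{v\in E-E:f_x(v)<0\}\quad\mbox{with edge}\quad H(Q)=H.$$
This set does not depend on $x\in Z$.

Let $Z$ consist of singular points, so that $H=E-E$. Put $J=K\setminus E$ and
$$W_0=\{w\in M:w+J\subset J\},\qquad W=W_0+H,$$
$$I=J+H,\qquad N=W\cap(-W).$$
Since $K+J\subset J$, we have $K\subset W_0$ and $0\notin I$. The sets $W_0,W,I$ are cones ($I$ may be empty), $N\supset H$ is a linear subspace, and
\begin{equation}\label{ideal}
I+W\subset I,\qquad I\cap N=\emptyset,\qquad K+H=I\cup H.
\end{equation}
Here the second relation follows from the first and from $0\notin I$. Moreover,
\begin{equation}\label{class}
Z=W_0\setminus(K+H).
\end{equation}
Indeed, if $x\in Z$ and $c\in J$, then $c+x=(\frac12c+x)+\frac12c\in K+J\subset J$, and $x\notin K+H$ by Lemma~\ref{simple}(1). Conversely, if $w\in W_0\setminus(K+H)$, then $w\in P$, and $\ph_w$ equals $\infty$ on $J$ and $0$ on $E$.

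Let $\G$ be the family of maximal cones contained in $W\setminus I$. By Zorn's Lemma it covers $W\setminus I$. For $G\in\G$ the cone $(G\cup\{0\})+N$ misses $I$ by (\ref{ideal}), so $N\subset G$. If $G,G'\in\G$ are distinct, then the cone $G+G'$ properly contains $G$ and therefore
\begin{equation}\label{meet}
(G+G')\cap I\ne\emptyset.
\end{equation}
Finally, order the space $N/H$ lexicographically with respect to a linearly ordered Hamel basis. The preimages of the positive and of the negative vectors are two cones $N^+$ and $N^-=-N^+$ which partition $N\setminus H$. The cells of $Z$ are the non-empty sets among
$$G\setminus N\ \ (G\in\G)\ \mbox{ with edge $N$},\qquad N^+,\ N^-\ \mbox{ with edge $H$}.$$

\begin{lemma}\label{cell}
Each class $Z$ is covered by its cells, and each cell $Q$ of $Z$ has the following properties:
\begin{enumerate}
\item $Q$ is a cone disjoint from $K$, $Q+H(Q)=Q$, and $H\subset H(Q)$;
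\item $Q\cap H(Q)=\emptyset$ and $H(Q)\subset Q-Q$;
\item for each $q\in Q$ there is a vector $v$ such that $q+tv\in Q\cap Z$ for all $t\ge1$; in the singular case $v\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\in K$, (2) follows from (1).

In the regular case Lemma~\ref{simple}(2) gives $Q=H+(0,\infty)x$ for every $x\in Z$. So $Z\subset Q$, and (1) follows from Lemma~\ref{simple}(1). For (3), write $q=d-c$ with $c,d\in E$ and $\ph_x(d)<\ph_x(c)$, and let $v=c+sx$ with $s>\ph_x(c)$. For $t\ge1$ we get $q+tv=(d+(t-1)c)+tsx\in R_x$, and $R_x\subset Z$ by Lemma~\ref{simple}(3).

In the singular case the union of the cells is $W\setminus(I\cup H)=W\setminus(K+H)$, which contains $Z$ and misses $K$. If $g,g'\in G$ and $g+g'\in N$, then $-g=g'-(g+g')\in W$ and so $g\in N$. Thus $G\setminus N$ is a cone, and the rest of (1) is clear. For (3), write $q=w+d-c$ with $w\in W_0$ and $c,d\in E$. For $t\ge1$ the point $q+tc$ lies in $Q\cap W_0$, and hence in $Z$ by (\ref{class}).
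\end{proof}

A family of cells is called {\em independent} if none of its members is covered by the edges of the other members. We shall repeatedly use the following fact:
\begin{itemize}
\item[$(*)$] a linear subspace not containing $q$ contains $q+tv$ for at most one real $t$.
\end{itemize}
The next two lemmas are the core of the argument.

\begin{lemma}\label{finite}
If there is an independent family of $n$ cells, then $C$ hides an $n$-point subset of $D$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_n$ be the cells and $Z_1,\dots,Z_n$ their classes. Choose points $q_i\in Q_i$ outside all the edges $H(Q_1),\dots,H(Q_n)$. Keeping this property, we first arrange that
\begin{equation}\label{same}
q_i+q_j\in K+H\quad\mbox{whenever $i\ne j$ and $Z_i=Z_j$,}
\end{equation}
where $H$ is the subspace attached to the common class.

Consider a class with at least two cells in our family. It is singular. Since $N^\pm$ lie in the edge of every cell $G\setminus N$, there are two possibilities. The first is that these cells are just $Q_i=N^+$ and $Q_j=N^-$; then we replace $q_j$ by $-q_i$. The second is that they all have the form $Q_i=G_i\setminus N$. Then by (\ref{meet}) we can choose $g_{ij}\in G_i$ with $g_{ij}+g_{ji}\in I$ for all distinct indices $i,j$ of this class. Replace $q_i$ by $q_i+t\sum_jg_{ij}\in G_i$, where $t\ge1$ is chosen by $(*)$ so that the new point avoids all the edges, including $N$. Now $q_i+q_j\in I+W\subset I$. In both cases (\ref{same}) holds.

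By Lemma~\ref{cell}(3) and $(*)$, we can move each $q_i$ to a point $x_i\in Z_i$ outside all the edges, and (\ref{same}) remains true for these points. In particular, $x_i\notin H_{x_j}$ for all $i,j$.

For each pair $i\ne j$ there are $a_{ij}\in R_{x_i}$ and $a_{ji}\in R_{x_j}$ with $a_{ij}\perp a_{ji}$. To see this, consider three cases.
\begin{itemize}
\item If $Z_i=Z_j$, then (\ref{same}) gives $c\in E_{x_i}$ with $(c+x_i)+x_j\in K$, and $c+x_i\in R_{x_i}$ because $\ph_{x_i}(c)=0$.
\item If $E_{x_i}\ne E_{x_j}$, then Lemma~\ref{pair}(2) applies.
\item If $Z_i\ne Z_j$ and $E_{x_i}=E_{x_j}$, then at least one of $x_i,x_j$ is regular, and Lemma~\ref{pair}(1) applies with this point as $x$.
\end{itemize}
By Lemma~\ref{simple}(4), there are $a_i\in R_{x_i}$ with $a_i\le a_{ij}$ for all $j\ne i$. By (\ref{mono}), $a_i\perp a_j$ for all $i\ne j$.
\end{proof}

\begin{lemma}\label{infinite}
If $C$ hides no infinite subset of $D$, then no infinite family of cells is independent.
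\end{lemma}

\begin{proof}
We first deal with a single class.

\begin{claim}\label{claim}
Each class $Z$ has finitely many cells.
\end{claim}

\begin{proof}
We may assume that $Z$ is singular, and must show that $\G$ is finite. For $w\in W$ let $\G(w)=\{G\in\G:w\in G\}$. Then $\G(0)=\G$, and $\G(w)=\emptyset$ if and only if $w\in I$. Also
$$\G(w+w')=\G(w)\cap\G(w')\quad\mbox{for all $w,w'\in W$.}$$
Indeed, if $w+w'\in G$, then the cone $G+[0,\infty)w$ misses $I$, since $g+tw\in I$ would imply $g+t(w+w')\in I\cap G$. So $w\in G$ by maximality, and likewise $w'\in G$. The other inclusion is clear.

Thus the sets $\G(w)$ form a base of a topology on $\G$, which is Hausdorff by (\ref{meet}). An infinite Hausdorff space contains infinitely many pairwise disjoint non-empty open sets. So if $\G$ is infinite, there are $w_n\in W\setminus I$, $n\in\w$, with $w_n+w_m\in I$ for $n\ne m$. No $w_n$ lies in $H$, because $I+H=I$. Adding elements of $H$ we may assume that $w_n\in W_0$, and then $w_n\in Z$ by (\ref{class}). For $n<m$ choose $c_{nm}\in E$ with $w_n+w_m+c_{nm}\in K$. The points $a_m=w_m+\sum_{n<m}c_{nm}\in R_{w_m}$ satisfy $a_n+a_m\in K$ for $n\ne m$. They yield an infinite hidden set, a contradiction.
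\end{proof}

Suppose that an infinite independent family exists. By Claim~\ref{claim}, it contains a sequence of cells of pairwise different classes. By Lemma~\ref{cell}(3) and $(*)$, there are pairwise non-equivalent simple points $x_n$, $n\in\w$, with $x_n\notin H_{x_m}$ for all $n,m$. Write $\ph_n,E_n,R_n$ for $\ph_{x_n},E_{x_n},R_{x_n}$. By Ramsey's Theorem, after passing to a subsequence we are in one of the following two cases.
\smallskip

1) For all $n<m$ the function $\ph_n$ is not identically zero on $E_m$. Lemma~\ref{pair}(1) gives $b_{nm}\in R_m$ with $x_n\perp b_{nm}$. By Lemma~\ref{simple}(4), choose $a_m\in R_m$ with $a_m\le b_{nm}$ for all $n<m$. Since $a_n\le x_n$, (\ref{mono}) gives $a_n\perp a_m$ for all $n<m$.
\smallskip

2) For all $n<m$ the function $\ph_n$ vanishes on $E_m$. Then $E_0\supset E_1\supset\cdots$. If $E_n=E_{n+2}$, then both $\ph_n$ and $\ph_{n+1}$ equal $0$ on $E_n$ and $\infty$ elsewhere, contrary to non-equivalence. So we can choose $c_n\in E_n\setminus E_{n+2}$ and $a_n=c_n+s_nx_n$ with $s_n>\ph_n(c_n)$. For $m\ge n+2$, Lemma~\ref{pair}(2) gives $a_n\perp x_m$ and hence $a_n\perp a_m$. This applies to any two distinct even indices.
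\smallskip

In both cases $C$ hides an infinite subset of $D$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{narrow}}

Both proofs use the fact that the cells determine $C$.

\begin{lemma}\label{max}
If $C$ hides no infinite subset of $D$, then $C$ is maximal among the convex subsets of $D$ that meet no cell.
\end{lemma}

\begin{proof}
The cells miss $K\supset C$. For $x\in D\setminus C$, Lemma~\ref{dense} gives a simple point $a\le x$. After rescaling, $a\in\conv(C\cup\{x\})$. By Lemma~\ref{cell}, this point lies in a cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To get $(1)\Ra(2)$, pass to complements. The implication $(2)\Ra(3)$ holds because a convex subset of $D\setminus C$ contains at most one point of a hidden set.

Assume (3). For cells $Q,Q'$ write $Q\prec Q'$ if $Q\subset H(Q')$. By Lemma~\ref{cell}(2), this relation is irreflexive. It is also transitive, since $Q\prec Q'\prec Q''$ implies
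$$Q\subset H(Q')\subset Q'-Q'\subset H(Q'').$$
A convex set covered by finitely many linear subspaces lies in one of them; this follows from $(*)$ by induction on the number of subspaces. Hence every finite antichain of cells is independent. By Lemma~\ref{finite}, there is no antichain of $n+1$ cells.

Dilworth's theorem \cite{Dil} says that a partially ordered set, finite or infinite, with no antichain of $n+1$ elements is a union of $n$ chains. Let $U_1,\dots,U_n$ be the unions of the cells in such chains. If $Q\prec Q'$, then $Q+Q'\subset Q'$ by Lemma~\ref{cell}(1). Therefore each $U_i$ is a cone, and $U_i\cap X$ is convex. Now (1) follows from Lemmas~\ref{max} and \ref{kak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{narrow}]
Assume that $C$ hides no infinite subset of $D$, and let $\Q$ consist of the sets $Q\cap X$, where $Q$ is a cell. By Lemma~\ref{max}, $C$ is a maximal convex subset of $D\setminus\bigcup\Q$. By Lemma~\ref{cell}(1,2), each point of $H(Q)\cap X$ is an apex of $Q\cap X$. So $\Q$ is narrow by Lemma~\ref{infinite}.

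Conversely, let $\Q$ be as in the theorem and suppose that $C$ hides an infinite set $A\subset D$. By maximality, for each $a\in A$ the set $\conv(C\cup\{a\})$ contains a point $a'$ of some $Q_a\in\Q$. Then $a'\le a$, so by (\ref{mono}) the segment $[a',b']$ meets $C$ for all distinct $a,b\in A$. In particular, the sets $Q_a$ are pairwise distinct. Since $\Q$ is narrow, some $a'$ is an apex of some $Q_b$ with $b\ne a$. But then $[a',b']\subset\{a'\}\cup Q_b$ misses $C$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{c00}, \ref{rel} and Corollary~\ref{top}}

\begin{proof}[Proof of Theorem~\ref{c00}]
By Lemma~\ref{two}, we may replace $D$ by $D\cap\aff(C)$. Then $M\subset K-K$.

Assume that $C$ hides no infinite subset of $D$. Linear closedness means that all the functions $\ph_x$ are finite, so $E_x=K$ for every simple point $x$. Such a point is regular, since otherwise $x\in K-K=H_x$, contrary to Lemma~\ref{simple}(1). Hence the cells can be listed as
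$$Q_\gamma=\{v\in K-K:f_\gamma(v)<0\},\qquad H(Q_\gamma)=\ker f_\gamma\qquad(\gamma\in\Gamma),$$
where the $f_\gamma$ are non-zero linear functionals on $K-K\supset\aff(C)$ which are non-negative on $K$. By Lemma~\ref{max},
$$C=\{x\in D:f_\gamma(x)\ge0\mbox{ for all }\gamma\in\Gamma\}.$$
For $v\in K-K$ the cells $Q_\gamma$ with $f_\gamma(v)\ne0$ form an independent family: each of them contains $v$ or $-v$, and none of their edges does. By Lemma~\ref{infinite}, this family is finite. So $T=(f_\gamma)_{\gamma\in\Gamma}$ maps $\aff(C)$ into $c_{00}(\Gamma)$.

The converse follows the argument given for the simplex in \cite{BH}. Let $T=(f_\gamma)_{\gamma\in\Gamma}$ be as in the theorem and let $A\subset D$ be hidden by $C$. For $a\in A$ choose $\gamma(a)$ with $f_{\gamma(a)}(a)<0$. For every other point $b\in A$ we have $f_{\gamma(a)}(b)>0$, because an inner point of $[a,b]$ lies in $C$. Thus the map $a\mapsto\gamma(a)$ is injective and sends $A\setminus\{b\}$ into the support of $T(b)$. Hence $A$ is finite.
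\end{proof}

\begin{proof}[Proof of Theorem~\ref{rel}]
Theorem~\ref{main} and Lemma~\ref{two} give $(1)\Leftrightarrow(2)\Ra(3)$. To prove $(3)\Ra(2)$, we may assume that $D\subset\aff(C)$.

Let $C$ be finite-dimensional. All the cells lie in the finite-dimensional space $K-K$. Suppose that there are infinitely many of them, and choose a countably infinite family of cells whose linear hulls have the same dimension $k$. By Lemma~\ref{cell}(2), their edges have dimension less than $k$. Each of these cells has non-empty interior in its linear hull, so it is not covered by countably many such edges. This contradicts Lemma~\ref{infinite}. Hence there are finitely many cells, and (2) follows from Lemmas~\ref{max} and \ref{kak}.

Now let $C$ be closed in a complete linear metric space $X$. In this paragraph we use the original linear structure of $X$ and assume that $0\in C$. Take $T=(f_\gamma)_{\gamma\in\Gamma}$ from Theorem~\ref{c00} and discard the functions that vanish on $C$, as they vanish on $\aff(C)$. It suffices to show that finitely many remain. Otherwise there are distinct indices $\gamma_n$ and points $c_n\in C$, $n\ge1$, with $f_{\gamma_n}(c_n)>0$. Fix a complete invariant metric $\rho$ on $X$ (see \cite{Rol}) and choose $t_n\in(0,2^{-n}]$ with $\rho(t_nc_n,0)\le2^{-n}$. The points
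$$c=\sum_{m\ge1}t_mc_m\qquad\mbox{and}\qquad c_n'=\frac1{1-t_n}\sum_{m\ne n}t_mc_m$$
belong to $C$, being limits of convex combinations of $0$ and the points $c_m$. Since $c=t_nc_n+(1-t_n)c_n'$, we get $f_{\gamma_n}(c)\ge t_nf_{\gamma_n}(c_n)>0$ for every $n$. This contradicts $T(c)\in c_{00}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{top}]
If $C$ is polyhedral in its closed linear hull, then it is polyhedric in $\aff(C)$, and the bound follows from Theorem~\ref{main} and Lemma~\ref{two}.

Conversely, assume that the hidden sets have bounded finite size, and apply the proof of Theorem~\ref{c00} with $D=\aff(C)$. No cell $Q_\gamma$ is covered by finitely many hyperplanes of $K-K$, so every finite family of cells is independent. By Lemma~\ref{finite}, $\Gamma$ is finite. Thus $C$ is defined in $\aff(C)$ by finitely many affine inequalities $f_\gamma\ge0$.

Return to the linear structure of $X$, fix $c\in C$, and let
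$$Y=\{y\in X:c+\IR y\subset C\}.$$
This set is closed because $C$ is closed. It consists of those $y\in\aff(C)-c$ for which $f_\gamma(c+y)=f_\gamma(c)$ for all $\gamma$. So $Y$ is a linear subspace of finite codimension in $\lin(C)$, and $C+Y=C$. The finite-dimensional subspace $\lin(C)/Y$ of the Hausdorff space $X/Y$ is closed, and the image of $C$ is polyhedral in it. Taking preimages, we see that $\lin(C)$ is closed and that $C$ is polyhedral in it.
\end{proof}

\section{Open Problems}

In Theorem~\ref{rel} completeness is used only to sum a series. We do not know whether a category assumption suffices.

\begin{problem}
Let a closed convex subset $C$ of a normed space be a Baire space and hide no infinite set. Must $C$ be polyhedral in its closed linear hull?
\end{problem}

The three conditions of Theorem~\ref{main} make sense in any convex structure in the sense of \cite{Vel}, whereas our proof depends on the linear operations. This suggests a finite counterpart of \cite[Problem~4.2]{BH}.

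\begin{problem}
For which convex structures does Theorem~\ref{main} remain true?
\end{problem}

\end{document}
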